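\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}

\title{Soft Deadlines and Large Deviations for Random Walks\\
in Random Nonnegative Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the quenched and annealed large
deviation principles of \citet{Zer} and \citet{Flu} for a drifted random walk
in a nonnegative potential on $\Z^d$, under the original hypotheses. The
Lyapunov functions and the rate function both come from one subadditive
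quantity, the cost of reaching a site when lateness is charged linearly. The
shape theorem and the phase transition in the drift are proved as well.
\end{abstract}

\section{Introduction}\label{sec:intro}

Consider the simple random walk $(S(n))_{n\ge0}$ on $\Z^d$, $d\ge1$, with
$S(0)=0$, law $P$ and expectation $E$. Its paths are weighted by a drift and by
a potential, which is of one of two kinds.
\begin{enumerate}
\item[Qu)] \emph{Quenched setting.} On a space $(\Omega,\mathcal F,\PP)$,
independent of the walk, we have i.i.d.\ nonconstant random variables
$(V_x)_{x\in\Z^d}$ with $\operatorname{ess\,inf}V_0=0$ and $\EE V_0^d<\infty$.
\item[An)] \emph{Annealed setting.} We have a concave, nondecreasing,
nonconstant function $\varphi:[0,\infty)\to[0,\infty)$ with $\varphi(0)=0$ and
$\varphi(t)=o(t)$ as $t\to\infty$.
\end{enumerate}
The choice $\varphi(t)=-\log\EE e^{-tV_0}$ in An) amounts to averaging the
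quenched weights over the potential.

We treat both settings at once by putting $\varphi\equiv0$ under Qu) and
$V\equiv0$ under An). The potential of a nearest-neighbor path
$\gamma=(\gamma_0,\dots,\gamma_n)$ is
\[
U(\gamma)=\sum_{m=1}^nV_{\gamma_m}+\sum_{x\in\Z^d}\varphi\big(l_x(\gamma)\big),
\qquad l_x(\gamma)=\sharp\{1\le m\le n:\gamma_m=x\},
\]
and $U(n)$ is short for $U(S(0),\dots,S(n))$. For a drift $h\in\R^d$, the path
measure $Q^h_n$ is given by
\[
\frac{dQ^h_n}{dP}=\frac{e^{h\cdot S(n)-U(n)}}{Z^h_n},
\qquad Z^h_n=E\big[e^{h\cdot S(n)-U(n)}\big].
\]
We suppress the dependence on $\omega\in\Omega$. Under An) there is no such
dependence, and ``almost surely'' can be ignored.

The large deviations of $S(n)/n$ were first understood in the continuous
analogue of this model, Brownian motion in a Poissonian potential; see
\citet[Chapter~5]{Szn}. On the lattice, \citet{Zer} treated the quenched walk
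without drift. \citet{Flu} added the annealed setting, the drift and the phase
transition, and \citet{Mou} removed the moment assumption for $d\ge2$. In this
line of work the difficult step is the lower bound. One tilts the law of a
hitting time by a parameter $\lambda$ and proves a law of large numbers under
the tilted measure. Since the Lyapunov functions need not be known to be
differentiable in $\lambda$, the path is cut into two pieces with different
tilts. In the quenched setting, the second piece calls for a shape theorem with
a moving starting point.

A second line of work applies subadditivity in space and time. It includes
\citet{Var} for uniformly elliptic random walks in random environment,
\citet{RS} for general quenched potentials, and \citet{IV} and \citet{Iof} for
the annealed model. Here the rate function first appears as an abstract limit.
Expressing it through the Lyapunov functions requires a separate construction
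of those functions and a comparison of the two limits.

Our purpose is to prove Theorems A--D of \citet{Flu} in full by one subadditive
limit and one supporting line. Apart from textbook facts, we quote only
Kingman's ergodic theorem. The results are stated in Section~\ref{sec:results},
which ends with an outline of the method and its sources.
Section~\ref{sec:shape} contains the shape theorem, Section~\ref{sec:ldp} the
large deviation principles, and Section~\ref{sec:phase} the phase transition.

\section{Main results}\label{sec:results}

We write $\|\cdot\|$ for the $1$-norm and $B_n=\{-n,\dots,n\}^d$. For
$x\in\Z^d$ and $\lambda\ge0$, let $H(x)=\inf\{n\ge0:S(n)=x\}$ and
\[
a_\lambda(x)=-\log E\big[e^{-\lambda H(x)-U(H(x))};\,H(x)<\infty\big].
\]
We also need the constants
\[
\kappa_-=\varphi(1)-\log\EE e^{-V_0},\qquad
\kappa_+=\log(2d)+\varphi(1)+\EE V_0 .
\]
In both settings $0<\kappa_-\le\kappa_+<\infty$. Each statement below holds
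under Qu) and under An). In the annealed setting, our $a_\lambda$,
$\alpha_\lambda$ and $I$ are the $b_\lambda$, $\beta_\lambda$ and $J$ of
\citet{Flu}.

\begin{theorem}[Shape theorem]\label{thm:shape}
There are deterministic norms $\alpha_\lambda$, $\lambda\ge0$, on $\R^d$ and a
set $\Omega'$ with $\PP[\Omega']=1$ such that, for every $\lambda\ge0$,
\begin{equation}\label{eq:shape}
\frac{a_\lambda(x)}{\alpha_\lambda(x)}\longrightarrow1
\qquad\text{as $\|x\|\to\infty$, $x\in\Z^d$,}
\end{equation}
on $\Omega'$ and in $L^1(\PP)$. The map $(\lambda,x)\mapsto\alpha_\lambda(x)$
is continuous on $[0,\infty)\times\R^d$. For $x\ne0$ it is concave and strictly
increasing in $\lambda$, and
\begin{equation}\label{eq:bounds}
(\lambda+\kappa_-)\|x\|\le\alpha_\lambda(x)\le(\lambda+\kappa_+)\|x\|.
\end{equation}
\end{theorem}

The norms $\alpha_\lambda$ are the \emph{Lyapunov functions}. Put
\[
I(x)=\sup_{\lambda\ge0}\big(\alpha_\lambda(x)-\lambda\big),\qquad
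\Lambda(h)=\sup_{x\in\R^d}\big(h\cdot x-I(x)\big).
\]
The function $I$ is convex and lower semicontinuous, with $I(0)=0$ and
$I\ge\alpha_0$. By \eqref{eq:bounds}, it is at most $\kappa_+$ on
$\{\|x\|\le1\}$ and infinite elsewhere. Therefore $0\le\Lambda(h)<\infty$, and
\[
I_h(x)=I(x)-h\cdot x+\Lambda(h)
\]
is a good rate function: it is nonnegative and has compact level sets. The main
result is the following.

\begin{theorem}[Large deviation principles]\label{thm:ldp}
On $\Omega'$, for every $h\in\R^d$, we have
\[
\lim_{n\to\infty}\frac1n\log Z^h_n=\Lambda(h),
\]
and for all closed $A\subset\R^d$ and all open $O\subset\R^d$,
\begin{align*}
\limsup_{n\to\infty}\frac1n\log Q^h_n[S(n)\in nA]&\le-\inf_{A}I_h,\\
\liminf_{n\to\infty}\frac1n\log Q^h_n[S(n)\in nO]&\ge-\inf_{O}I_h.
\end{align*}
\end{theorem}

The last two results involve the dual norms
$\alpha^*_\lambda(\ell)=\max_{\|x\|=1}\ell\cdot x/\alpha_\lambda(x)$ and the
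entrance times $H_\ell(u)=\inf\{n\ge0:\ell\cdot S(n)\ge u\}$.

\begin{corollary}[Point to hyperplane limits]\label{cor:plane}
On $\Omega'$, for all $\lambda\ge0$ and $\ell\in\R^d\setminus\{0\}$,
\[
\lim_{u\to\infty}\frac1u\log E\big[e^{-\lambda H_\ell(u)-U(H_\ell(u))}\big]
=-\frac1{\alpha^*_\lambda(\ell)} .
\]
\end{corollary}

\begin{theorem}[Phase transitions]\label{thm:phase}
On $\Omega'$, the following holds for every $h\in\R^d$.
\begin{enumerate}
\item[a)] If $\alpha_0^*(h)\le1$, then $n^{-1}\log Z^h_n\to0$. If
$\alpha^*_0(h)<1$, then in addition $S(n)/n\to0$ in $Q^h_n$-probability.
\item[b)] If $\alpha_0^*(h)>1$, there is a unique $\lambda_h>0$ with
$\alpha^*_{\lambda_h}(h)=1$, and $n^{-1}\log Z^h_n\to\lambda_h$. The set
$M_h=\{x:h\cdot x-I(x)=\lambda_h\}$ is compact, $0\notin M_h$, and
$\operatorname{dist}(S(n)/n,M_h)\to0$ in $Q^h_n$-probability.
\end{enumerate}
\end{theorem}

All proofs rest on the cost of reaching $x\in\Z^d$ with a \emph{soft deadline}
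$t\in\R$,
\begin{equation}\label{eq:D}
D_\lambda(x,t)=-\log E\big[e^{-\lambda(H(x)-t)^+-U(H(x))};\,H(x)<\infty\big].
\end{equation}
It is finite and subadditive on all of $\Z^d\times\R$, so it has a convex shape
function $N_\lambda$, with no restriction on velocity or parity. Since
$D_\lambda(x,0)=a_\lambda(x)$, the slice $t=0$ gives
Theorem~\ref{thm:shape}. A supporting line in the variable $t$ shows that
$N_\lambda(x,1)\le I(x)$. For large $\lambda$ the walk can hardly afford to be
late, and arriving early does no harm because waiting at the origin costs only
$e^{o(n)}$. This is the whole lower bound. It uses no tilted measure, no
derivative in $\lambda$ and no shape theorem with a moving starting point.

The idea of relaxing the time constraint is due to \citet{Var}, who works with
$\sup_n p_n(x,y)e^{-c|n-t|}$ for transition probabilities $p_n$. What we believe
to be new is to penalize only lateness, and to do so at the hitting time, so
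that the Lyapunov functions are part of the same limit. The remaining
ingredients have known sources. The passage from radial to uniform convergence
follows the pattern of \citet{CD}. The waiting strategy is the usual one with
clearings \citep{Szn,Zer,Flu}. Convex duality in the time variable is also used
by \citet[Lemma~6.3]{RRSW}, to identify the rate function of an already
established large deviation principle. The series argument in
Section~\ref{sec:phase} is taken from \citet{IV} and \citet{Iof}. We do not
address the weaker hypotheses of \citet{Mou}.

\section{Lyapunov functions and shape theorem}\label{sec:shape}

We may take $\Omega=[0,\infty)^{\Z^d}$ with the product measure and the shifts
$\theta_x$. Since $\varphi$ is nondecreasing and subadditive, the concatenation
$\gamma\gamma'$ of two paths satisfies
\begin{equation}\label{eq:U}
0\le U(\gamma)\le U(\gamma\gamma')\le U(\gamma)+U(\gamma').
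\end{equation}
Suppose that the walk first hits $x$ at time $\sigma$ and then needs $\tau$
further steps to hit $x+y$. Then $H(x+y)\le\sigma+\tau$, and hence
$(H(x+y)-s-t)^+\le(\sigma-s)^++(\tau-t)^+$. With \eqref{eq:U} and the strong
Markov property, this gives
\begin{equation}\label{eq:sub}
D_\lambda(x+y,s+t)\le D_\lambda(x,s)+D_\lambda(y,t)\circ\theta_x .
\end{equation}
Next, join $x$ to $y$ by the shortest path that adjusts the coordinates one
after the other. Let $W(x,y)$ be the sum of $V$ over the sites of this path
other than $x$. Keeping only this path in \eqref{eq:D}, we get
\begin{equation}\label{eq:path}
0\le D_\lambda(y-x,t)\circ\theta_x\le c_\lambda\big(\|y-x\|+|t|\big)+W(x,y),
\qquad c_\lambda=\lambda+\log(2d)+\varphi(1).
\end{equation}
The $d$-th moment of $V_0$ is needed only in the next lemma. The grouping
argument in its proof is that of \citet{HJ}.

\begin{lemma}\label{lem:W}
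There is a constant $c\ge\EE V_0$ such that, almost surely,
\[
\max_{x,y\in B_n}\big(W(x,y)-c\|x-y\|\big)=o(n).
\]
\end{lemma}

\begin{proof}
This is trivial under An), and for $d=1$ it follows from the strong law of
large numbers. Assume Qu) and $d\ge2$. Put $\mu=\EE V_0+1$, $c=d(\mu+1)$ and
$v=\operatorname{Var}V_0$.

Let $X_1,X_2,\dots$ be independent copies of $V_0$, and fix $m\in\N$. Split the
sequence into consecutive groups, closing a group as soon as its sum exceeds
$\mu m$. The group lengths are i.i.d., and by Chebyshev's inequality each is at
most $m$ with probability at most $v/m$. If $X_1,\dots,X_m\le m$, then every
group closed by time $m$ has sum at most $(\mu+1)m$. In that case
$X_1+\dots+X_m>cm$ forces $d$ groups to be closed by time $m$. Hence
\[
p_m:=\PP[X_1+\dots+X_m>cm]\le m\,\PP[V_0>m]+(v/m)^d,
\]
and, summing over the powers of two,
\[
\sum_{m=1,2,4,\dots}m^{d-1}p_m\le2\,\EE V_0^d+2v^d<\infty .
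\]

Call $\{z,z+e_i,\dots,z+(m-1)e_i\}$ an $m$-block if $m$ divides the $i$-th
coordinate of $z\in\Z^d$. For fixed $M\in\N$, the number of $m$-blocks that meet
$B_{Mm}$ is $O(m^{d-1})$. By the Borel--Cantelli lemma, almost surely for all
large powers of two $m$, the sum of $V$ over each of these blocks is at most
$cm$. Given a large $n$, choose a power of two with $n/M\le m<2n/M$. For
$x,y\in B_n$, the path from $x$ to $y$ stays in $B_n$ and is covered by at most
$\|x-y\|/m+2d$ of these blocks. Thus $W(x,y)\le c\|x-y\|+4cdn/M$, and $M$ is
arbitrary.
\end{proof}

We use the theorem of \citet{Kin} in the following form. If $\theta$ is an
ergodic measure-preserving map and $f_k\ge0$ are integrable functions with
$f_{j+k}\le f_j+f_k\circ\theta^j$, then $f_k/k$ converges almost surely to
$\lim_k\EE f_k/k=\inf_k\EE f_k/k$.

\begin{proposition}\label{prop:N}
For each $\lambda\ge0$ there is a deterministic, convex, positively homogeneous
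and Lipschitz function $N_\lambda:\R^d\times\R\to[0,\infty)$, nonincreasing in
the last variable, such that almost surely
\begin{equation}\label{eq:N}
\sup_{p\in B_n\times[-n,n]}\big|D_\lambda(p)-N_\lambda(p)\big|=o(n).
\end{equation}
\end{proposition}

\begin{proof}
Put $C=c_\lambda+c$, and let $q=(x,t)\in\Z^{d+1}$. By \eqref{eq:sub} and
\eqref{eq:path}, Kingman's theorem applies to $f_k=D_\lambda(kq)$ and
$\theta_x$ when $x\ne0$. When $x=0$, we simply have $f_k=k\lambda(-t)^+$. In
both cases, almost surely,
\begin{equation}\label{eq:radial}
\frac{D_\lambda(kq)}k\longrightarrow
N_\lambda(q):=\lim_{k\to\infty}\frac{\EE D_\lambda(kq)}k
=\inf_{k\ge1}\frac{\EE D_\lambda(kq)}k .
\end{equation}
On $\Z^{d+1}$, the function $N_\lambda$ is homogeneous under positive integers
and nonincreasing in $t$. By \eqref{eq:sub} and \eqref{eq:path}, it is
subadditive with $0\le N_\lambda\le C\|\cdot\|$, and so it is $C$-Lipschitz. It
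extends by homogeneity and continuity to a function on $\R^{d+1}$ with the
stated properties.

By \eqref{eq:sub}, \eqref{eq:path} and Lemma~\ref{lem:W}, almost surely,
\[
|D_\lambda(p)-D_\lambda(p')|\le C\|p-p'\|+o(n)
\qquad\text{uniformly in }p,p'\in B_n\times\R .
\]
Fix $M\in\N$ and let $k=\lceil n/M\rceil$. For $p\in B_n\times[-n,n]$, round the
coordinates of $p/k$ towards zero to get $q\in\{-M,\dots,M\}^{d+1}$. Then
$kq\in B_n\times[-n,n]$ and $\|p-kq\|\le(d+1)k$, so that
\[
|D_\lambda(p)-N_\lambda(p)|\le|D_\lambda(kq)-kN_\lambda(q)|+2C(d+1)k+o(n).
\]
There are finitely many $q$. By \eqref{eq:radial}, the supremum in \eqref{eq:N}
is therefore at most $2C(d+1)n/M+o(n)$, and $M$ is arbitrary.
\end{proof}

Let $\Omega'$ be the set on which \eqref{eq:N} holds for all rational
$\lambda\ge0$ and on which, for each $R\in\N$, some translate of $B_R$ carries
only values $V\le1/R$. Since $\PP[V_0\le1/R]>0$ and disjoint translates are
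independent, $\PP[\Omega']=1$.

\begin{proof}[Proof of Theorem~\ref{thm:shape}]
Set $\alpha_\lambda(x)=N_\lambda(x,0)$. The upper bound in \eqref{eq:bounds}
follows from \eqref{eq:path}. A path from $0$ to $x$ visits at least $\|x\|$
distinct sites after time $0$. By Jensen's inequality,
$\EE a_\lambda(x)\ge-\log\EE e^{-a_\lambda(x)}\ge(\lambda+\kappa_-)\|x\|$, which
gives the lower bound. As $\EE a_\lambda(-x)=\EE a_\lambda(x)$, the function
$\alpha_\lambda$ is a norm.

Let $x\in\Z^d$. From $H(x)\ge\|x\|$ we get
$\alpha_{\lambda+\delta}(x)\ge\alpha_\lambda(x)+\delta\|x\|$ for $\delta>0$. By
H\"older's inequality, $\alpha_\lambda(x)$ is concave in $\lambda$, and hence
lower semicontinuous on $[0,\infty)$. It is also upper semicontinuous, because
by \eqref{eq:radial} it is an infimum of continuous functions of $\lambda$.
Since $\alpha_\lambda$ is homogeneous and $(\lambda+\kappa_+)$-Lipschitz, these
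properties extend to all $x\in\R^d$, and the continuity is joint.

On $\Omega'$, the limit \eqref{eq:shape} for rational $\lambda$ is the case
$t=0$ of \eqref{eq:N}. It extends to all $\lambda$, because $a_\lambda$ is
monotone in $\lambda$ and $\alpha_\lambda$ is continuous in $\lambda$, uniformly
on the unit sphere. Finally, the averages $W(0,x)/\|x\|$ are uniformly
integrable, so \eqref{eq:path} gives the convergence in $L^1$.
\end{proof}

\section{Large deviation principles}\label{sec:ldp}

Fix $\omega\in\Omega'$ for the rest of the paper. Whenever $y_n\in\Z^d$ and
$y_n/n\to x$, Theorem~\ref{thm:shape} and Proposition~\ref{prop:N} give
\begin{equation}\label{eq:limits}
a_\lambda(y_n)=n\alpha_\lambda(x)+o(n),\qquad
D_L(y_n,t)=nN_L(x,t/n)+o(n)
\end{equation}
for all $\lambda\ge0$ and $L\in\N$. For any fixed $T$, the second estimate is
uniform in $0\le t\le Tn$. The following lemma is the key step.

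\begin{lemma}\label{lem:dual}
For all $L\in\N$ and $x\in\R^d$, we have $N_L(x,1)\le I(x)$.
\end{lemma}

\begin{proof}
The function $t\mapsto N_L(x,t)$ is finite, convex and nonincreasing on $\R$. It
has a supporting line at $t=1$, of slope $-\mu\le0$, say:
\[
N_L(x,t)+\mu t\ge N_L(x,1)+\mu=:m\qquad\text{for all }t\in\R .
\]
Let $\lambda>\mu$, $T=m/\lambda$ and $y_n/n\to x$. On the event $\{H(y_n)=k\}$,
the deadline $k$ incurs no penalty. Splitting according to the value of
$H(y_n)$, we find
\[
e^{-a_\lambda(y_n)}\le\sum_{0\le k\le Tn}e^{-\lambda k-D_L(y_n,k)}
+e^{-\lambda Tn}\le e^{-nm+o(n)},
\]
where the second step uses \eqref{eq:limits} and the supporting line. So
$\alpha_\lambda(x)\ge m$, and $I(x)\ge m-\lambda=N_L(x,1)+\mu-\lambda$. Now let
$\lambda\downarrow\mu$.
\end{proof}

Write $K_n(y)=E[e^{-U(n)};\,S(n)=y]$. The next lemma says that a walk which
would arrive early can use up the spare time before it sets out.

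\begin{lemma}\label{lem:wait}
There is a sequence $r_n=o(n)$ such that
$\sum_{k\le n}K_k(y)\le e^{r_n}K_n(y)$ for all $y\in\Z^d$ with
$\|y\|\equiv n \pmod 2$.
\end{lemma}

\begin{proof}
We first show that $\log K_n(0)=o(n)$ along even $n$. Fix $R\in\N$ and a site
$w$ with $V\le1/R$ on $w+B_R$. By the Cauchy--Schwarz inequality,
\[
P[S(2R)=0]=\sum_{z\in B_R}P[S(R)=z]^2\ge|B_R|^{-1}.
\]
Write a large even $n$ as $2\|w\|+2Rj+2i$ with $0\le i<R$. Let the walk go to
$w$ along a fixed shortest path, make $j$ loops of length $2R$ and $i$ loops of
length $2$ at $w$, and go back along the same path. This has probability at
least $(2d)^{-2\|w\|-2R}|B_R|^{-n/(2R)}$. The loops stay in $w+B_R$, so on this
event $U(n)\le n/R+|B_R|\varphi(n)+O(1)$. As $\varphi(n)=o(n)$, we obtain
\[
0\ge\frac1n\log K_n(0)\ge-\frac1R-\frac{\log|B_R|}{2R}-o(1),
\]
and the claim follows since $R$ is arbitrary.

We have $K_m(0)>0$ for every even $m$, and so
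\[
r_n:=\log(n+1)-\min\{\log K_m(0):\,0\le m\le n,\ m\text{ even}\}=o(n).
\]
By \eqref{eq:U} and the Markov property, $K_{n-k}(0)K_k(y)\le K_n(y)$. Moreover
$K_k(y)=0$ unless $n-k$ is even. Summing over $k$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ldp}]
For $h\in\R^d$ and $A\subset\R^d$, put
$F_n(A)=\sum_{y\in nA\cap\Z^d}e^{h\cdot y}K_n(y)$. It is enough to show that
\begin{align}
\limsup_{n\to\infty}\frac1n\log F_n(A)&\le\sup_{x\in A}\big(h\cdot x-I(x)\big)
&&\text{for closed }A,\label{eq:upper}\\
\liminf_{n\to\infty}\frac1n\log F_n(O)&\ge\sup_{x\in O}\big(h\cdot x-I(x)\big)
&&\text{for open }O.\label{eq:lower}
\end{align}
Indeed, the choice $A=O=\R^d$ gives $n^{-1}\log Z^h_n\to\Lambda(h)$, and
$Q^h_n[S(n)\in nA]=F_n(A)/Z^h_n$.

\smallskip
\emph{Upper bound.} We may assume that the left side of \eqref{eq:upper} is not
$-\infty$. The sum $F_n(A)$ has at most $|B_n|=e^{o(n)}$ nonzero terms. Let
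$y_n$ index the largest one. Pass to a subsequence along which the upper limit
is attained and $y_n/n$ converges to some $x\in A$. If $S(n)=y$, then
$H(y)\le n$ and $U(H(y))\le U(n)$. Hence, for every $\lambda\ge0$,
\[
K_n(y_n)\le e^{\lambda n-a_\lambda(y_n)}
=e^{-n(\alpha_\lambda(x)-\lambda)+o(n)} .
\]
Optimizing over $\lambda$ gives \eqref{eq:upper}.

\smallskip
\emph{Lower bound.} Let $x\in O$ with $I(x)<\infty$, and let $\rho\in(0,1)$ be
so close to $1$ that $\rho x\in O$. Choose $L\in\N$ with $L(1-\rho)>I(x)$, and
sites $y_n$ with $y_n/n\to\rho x$ and $\|y_n\|\equiv n\pmod2$. By
\eqref{eq:limits}, homogeneity and Lemma~\ref{lem:dual},
\[
D_L(y_n,\rho n)=n\rho N_L(x,1)+o(n)\le nI(x)+o(n).
\]
Now split the expectation in \eqref{eq:D} according to whether $H(y_n)\le n$,
and apply Lemma~\ref{lem:wait}:
\[
e^{-nI(x)-o(n)}\le e^{-D_L(y_n,\rho n)}
\le\sum_{k\le n}K_k(y_n)+e^{-L(1-\rho)n}
\le e^{r_n}K_n(y_n)+e^{-L(1-\rho)n}.
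\]
By the choice of $L$, the last term is negligible compared with the left side.
Thus $K_n(y_n)\ge e^{-nI(x)-o(n)}$. Since $y_n\in nO$ for large $n$, the left
side of \eqref{eq:lower} is at least $\rho\,h\cdot x-I(x)$. Letting
$\rho\uparrow1$ proves \eqref{eq:lower}.
\end{proof}

\section{Dual norms and phase transitions}\label{sec:phase}

\begin{proof}[Proof of Corollary~\ref{cor:plane}]
Denote the expectation in the statement by $G(u)$, and let
$A_u=\{y\in\Z^d:\ell\cdot y\ge u\}$. We have $H_\ell(u)\le H(y)$ for all
$y\in A_u$, with equality at the site where the walk enters $A_u$. Therefore
\[
\sup_{y\in A_u}e^{-a_\lambda(y)}\le G(u)\le\sum_{y\in A_u}e^{-a_\lambda(y)} .
\]
By the definition of the dual norm,
$m_u:=\min_{A_u}\alpha_\lambda=u/\alpha^*_\lambda(\ell)+O(1)$. For
$0<\varepsilon<1/2$ and large $u$, Theorem~\ref{thm:shape} yields
\[
e^{-(1+\varepsilon)m_u}\le G(u)\le
e^{-(1-2\varepsilon)m_u}\sum_{y\in\Z^d}e^{-\varepsilon\alpha_\lambda(y)} .
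\]
The last sum is finite and does not depend on $u$. Let $u\to\infty$ and then
$\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:phase}]
We claim that, for every $\lambda\ge0$,
\begin{equation}\label{eq:equiv}
\Lambda(h)\le\lambda\quad\Longleftrightarrow\quad\alpha^*_\lambda(h)\le1 .
\end{equation}
If $\alpha^*_\lambda(h)\le1$, then
$h\cdot x-I(x)\le h\cdot x-\alpha_\lambda(x)+\lambda\le\lambda$ for all $x$.
Conversely, let $\Lambda(h)\le\lambda<\mu$. By Theorem~\ref{thm:ldp},
\[
\sum_{y\in\Z^d}e^{h\cdot y-a_\mu(y)}\le\sum_{n\ge0}e^{-\mu n}Z^h_n<\infty .
\]
So $h\cdot y\le a_\mu(y)$ for all but finitely many $y$, and
\eqref{eq:limits} gives $h\cdot x\le\alpha_\mu(x)$ for all $x\in\R^d$. Letting
$\mu\downarrow\lambda$ proves the claim.

If $\alpha^*_0(h)\le1$, then $\Lambda(h)=0$ by \eqref{eq:equiv}. If
$\alpha_0^*(h)>1$, then by Theorem~\ref{thm:shape} the map
$\lambda\mapsto\alpha^*_\lambda(h)$ is continuous and strictly decreasing, with
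limit $0$ at infinity. It takes the value $1$ at a unique $\lambda_h>0$, and
$\Lambda(h)=\lambda_h$ by \eqref{eq:equiv}. In view of Theorem~\ref{thm:ldp},
this identifies the limit of $n^{-1}\log Z^h_n$ in both cases.

As $I_h$ is a good rate function with infimum $0$, its zero set is nonempty and
compact, and $I_h$ has a positive infimum outside any open neighborhood of this
set. By Theorem~\ref{thm:ldp}, the distance from $S(n)/n$ to the zero set tends
to $0$ in $Q^h_n$-probability. If $\alpha^*_0(h)<1$, then
$I_h(x)\ge(1-\alpha^*_0(h))\,\alpha_0(x)$, and the zero set is $\{0\}$. If
$\alpha^*_0(h)>1$, the zero set is $M_h$, and it misses the origin because
$I_h(0)=\lambda_h>0$.
\end{proof}

\end{document}
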